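# A short proof of the Bugeaud–Laurent theorem on inhomogeneous exponents

Claude

*Autonomous unpublished manuscript*

**Abstract –** Bugeaud and Laurent showed that the two exponents of inhomogeneous approximation by a real matrix are bounded below by the inverses of the homogeneous exponents of its transpose, with equality for almost every target. We give a short, self-contained proof. Parseval's identity replaces the geometry of numbers, and best approximations are not needed. All four inequalities are read off from one two-sided estimate, valid for every matrix.

## 1. Introduction and results.

By Kronecker's Theorem, the columns of a real matrix generate a dense group modulo 1 exactly when its rows satisfy no non-trivial integer relation modulo 1. Bugeaud and Laurent [2] found the precise form of this duality at the level of exponents. Our purpose is to derive their theorem from Dirichlet's theorem, Parseval's identity and the convergence case of the Borel–Cantelli Lemma.

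We first fix the notation. For a real vector $u$, write $|u|$ for its supremum norm and $\|u\|$ for its distance, in that norm, to the nearest integer vector. A dot denotes the scalar product. Throughout, $A$ is an arbitrary real matrix with $n$ rows and $m$ columns, and ${}^tA$ is its transpose. Given $\theta\in\mathbf R^n$, consider the system
$$
\|Ax+\theta\|\le X^{-w},\qquad |x|\le X,\qquad x\in\mathbf Z^m. \tag{1}
$$
The exponent $w(A,\theta)$ is the supremum of those $w$ for which (1) is solvable for arbitrarily large $X$. The uniform exponent $\hat w(A,\theta)$ is the supremum of those $w$ for which it is solvable for all large $X$. The homogeneous exponents $w({}^tA)$ and $\hat w({}^tA)$ are attached in the same way to the system
$$
\|{}^tAy\|\le Y^{-w},\qquad 0<|y|\le Y,\qquad y\in\mathbf Z^n. \tag{2}
$$
Dirichlet's theorem ([3], Chapter I, Theorem VI) says that (2) is solvable for $w=n/m$ and every $Y\ge1$. Both homogeneous exponents thus lie in $[n/m,+\infty]$. We agree that $1/\infty=0$.

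**Theorem** (Bugeaud and Laurent [2]). *Every $\theta\in\mathbf R^n$ satisfies*
$$
w(A,\theta)\ge\frac1{\hat w({}^tA)}\qquad\text{and}\qquad \hat w(A,\theta)\ge\frac1{w({}^tA)}. \tag{3}
$$
*For Lebesgue almost every $\theta$, both inequalities are equalities.*

The proof is built on one function, which records the first return of ${}^tAy$ to within $1/X$ of an integer point:
$$
R(X)=\min\bigl\{\,|y| \;:\; y\in\mathbf Z^n\setminus\{0\},\ \|{}^tAy\|\le 1/X\,\bigr\}\qquad(X\ge1).
$$
Roughly speaking, $1/R(X)$ is the accuracy with which a generic target is approached at height $X$, and this holds at all large heights simultaneously.

**Proposition.** *Consider the system*
$$
\|Ax+\theta\|\le \frac{c}{R(X)},\qquad |x|\le cX,\qquad x\in\mathbf Z^m. \tag{4}
$$

*(i) With $c=\frac12\sqrt{m+n}$, it has a solution for every $\theta$ and every $X\ge1$.*

*(ii) With $c=(\log X)^{-2}$, and for almost every $\theta$, it has no solution once $X$ is large enough.*

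The Theorem follows on taking logarithms, and then upper and lower limits.

Let us compare this with earlier proofs. In [2], the lower bounds (3) are deduced from Theorem XVII in Chapter V of Cassels [3], which rests on successive minima and on Mahler's duality [11]. For the upper bounds, one constructs a sequence of best approximations, proves after Lagarias [9] that it grows geometrically, and then treats each exponent with its own choice of parameters. The construction requires ${}^tA\mathbf Z^n+\mathbf Z^m$ to have maximal rank, so the other matrices are handled separately. The weighted extension by Chow, Ghosh, Guan, Marnat and Simmons [5] also uses the classical transference and best approximations. So does the work of Moshchevitin and Neckrasov [12] on general approximation functions, which contains finer metrical statements than ours.

Here the metrical half takes one paragraph. We choose one dual vector for each dyadic value of the *error* $1/X$. The Borel–Cantelli series is then $\sum k^{-2}$, whether these vectors grow, repeat or become stationary. Hence no growth lemma and no rank assumption are needed. The transference half is proved in full, by applying Parseval's identity to a product of sines and to its partial derivatives. It involves no successive minima, no reduced bases as in [10], and no tail estimates as in [1].

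Several ideas are borrowed. The duality inequality in Section 2 is classical, and its combination with the Borel–Cantelli Lemma comes from [2]. Dyadic scales are standard, and Kim and Neckrasov [8] use them, with lattice point counts for $A$, in their zero–one law for a fixed matrix. Apart from its constant, assertion (i) is the classical transference theorem. Fourier analysis has been applied to transference by Banaszczyk [1], and to quantitative forms of Kronecker's Theorem by Chen [4], among others. Our product of sines is the first Dirichlet eigenfunction of the cube. The use of such eigenfunctions in packing and covering problems goes back to Yudin [13, 14] (see also Eidelstein and Samorodnitsky [6]), and Section 3 may be regarded as a Parseval form of his device. Iosevich and Pedersen [7] use Parseval-type relations in a similar spirit, to bound the gaps in a spectrum.

Section 2 deals with the function $R$ and with assertion (ii). Assertion (i) is obtained in Section 3, and the Theorem in Section 4.

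## 2. First returns.

The function $R$ is non-decreasing, and Dirichlet's theorem gives $1\le R(X)\le X^{m/n}$. In particular, the function
$$
\rho(X)=\frac{\log R(X)}{\log X}\qquad (X>1)
$$
is non-negative and bounded.

**Lemma 1.** *We have*
$$
\limsup_{X\to\infty}\rho(X)=\frac1{\hat w({}^tA)}\qquad\text{and}\qquad\liminf_{X\to\infty}\rho(X)=\frac1{w({}^tA)}.
$$

*Proof.* For $w>0$ and $Y>1$, the system (2) is solvable if and only if $R(Y^w)\le Y$, that is, $\rho(Y^w)\le 1/w$. Hence $\hat w({}^tA)$ is the supremum of the $w>0$ such that $\rho(X)\le1/w$ for all large $X$. Likewise, $w({}^tA)$ is the supremum of the $w>0$ such that $\rho(X)\le 1/w$ for arbitrarily large $X$. ∎

*Proof of assertion (ii).* For each $k\ge1$, choose a non-zero $y_k\in\mathbf Z^n$ with
$$
|y_k|=R(2^k)\qquad\text{and}\qquad\|{}^tAy_k\|\le2^{-k}.
$$
Suppose that $x$ solves (4), with $c=(\log X)^{-2}$, for some $X\in[2^k,2^{k+1})$. Since $|y_k|\le R(X)$, the identity $y_k\cdot\theta=y_k\cdot(Ax+\theta)-x\cdot{}^tAy_k$ yields
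$$
\|y_k\cdot\theta\|\le n\,|y_k|\,\|Ax+\theta\|+m\,|x|\,\|{}^tAy_k\|\le (n+2m)\,c\le\varepsilon_k,
$$
where $\varepsilon_k=(n+2m)(k\log2)^{-2}$. As $y_k$ is a non-zero integer vector, $y_k\cdot\theta$ is uniformly distributed modulo 1 when $\theta$ is uniformly distributed in $\mathbf R^n/\mathbf Z^n$. The condition $\|y_k\cdot\theta\|\le\varepsilon_k$ therefore defines a set of measure at most $2\varepsilon_k$ in this torus. Since $\sum\varepsilon_k$ converges, almost every $\theta$ satisfies it for only finitely many $k$, by the Borel–Cantelli Lemma. ∎

## 3. A transference lemma.

Assertion (i) is the case $Y=R(X)$ of the next statement.

**Lemma 2.** *Put $d=m+n$ and $c=\frac12\sqrt d$. Let $X\ge1$ and $Y>0$ be such that $\|{}^tAy\|\ge1/X$ for all $y\in\mathbf Z^n$ with $0<|y|<Y$. Then, for every $\theta\in\mathbf R^n$, some $x\in\mathbf Z^m$ satisfies $|x|\le cX$ and $\|Ax+\theta\|\le c/Y$.*

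*Proof.* It is enough to find a point of Euclidean norm at most $c$ in the set
$$
S=\bigl\{\,\bigl(x/X,\ Y(Ax+p+\theta)\bigr)\;:\;x\in\mathbf Z^m,\ p\in\mathbf Z^n\,\bigr\}\subset\mathbf R^d.
$$
We shall exhibit weights on $S$ for which the mean of the squared norm is exactly $d/4$.

Let $f$ be a bounded measurable function on $\mathbf R^d$ which vanishes outside the open cube $(0,1)^d$, and write $\hat f(z)=\int f(u)e^{-2\pi i z\cdot u}\,du$. For $(\xi,\eta)\in\mathbf R^m\times\mathbf R^n$, set
$$
F(\xi,\eta)=f(u)\,e^{-2\pi i\theta\cdot\eta},\qquad\text{where}\quad u=\bigl(X(\xi-{}^tA\eta),\ \eta/Y\bigr).
$$
We have $d\xi\,d\eta=J\,du$ with $J=Y^n/X^m$. If $z$ is the point of $S$ given by $(x,p)$, then $x\cdot\xi+(p+\theta)\cdot\eta=z\cdot u$. Consequently
$$
\hat F(x,p)=J\hat f(z)\qquad\text{and}\qquad\int|F|^2=J\int|f|^2.
$$

Suppose that two points at which $F\neq0$ differ by an integer vector $(q,y)$. Then $|y|<Y$ and $|q-{}^tAy|<1/X$. The hypothesis forces $y=0$, and then $q=0$ because $X\ge1$. So the integer translates of $F$ do not overlap. Their sum is thus a function on $\mathbf R^d/\mathbf Z^d$ with the same $L^2$ norm as $F$, and its Fourier coefficients are the numbers $\hat F(x,p)$. Parseval's identity now reads
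$$
J\sum_{z\in S}|\hat f(z)|^2=\int|f|^2. \tag{5}
$$

On the cube, take $g(u)=\sin(\pi u_1)\cdots\sin(\pi u_d)$ and $g_j=\partial g/\partial u_j$, and extend these functions by zero. As $g$ vanishes on the boundary of the cube, integration by parts gives $\hat g_j(z)=2\pi i z_j\,\hat g(z)$. Moreover $\int g_j^2=\pi^2\int g^2$. Applying (5) to $g_j$ and to $g$, we get
$$
\sum_{z\in S}z_j^2\,|\hat g(z)|^2=\frac14\sum_{z\in S}|\hat g(z)|^2\qquad(1\le j\le d),
$$
and the sum on the right is finite and positive. The mean of $z_1^2+\dots+z_d^2$ over $S$, for the weights $|\hat g(z)|^2$, is therefore $d/4$. Hence some $z\in S$ satisfies $z_1^2+\dots+z_d^2\le d/4=c^2$. ∎

## 4. Proof of the Theorem.

For $X>1$, define $\delta(X)\in[0,+\infty]$ by
$$
\min_{x\in\mathbf Z^m,\ |x|\le X}\|Ax+\theta\|=X^{-\delta(X)}.
$$
The system (1) is solvable exactly when $w\le\delta(X)$. Thus $w(A,\theta)$ and $\hat w(A,\theta)$ are the upper and the lower limit of $\delta(X)$ as $X\to\infty$.

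Let $c$ take either of the two values in the Proposition. Since $cX$ is a continuous function of $X$ tending to infinity, $\delta(cX)$ has the same upper and lower limits as $\delta(X)$. For large $X$, the system (4) is solvable if and only if
$$
\delta(cX)\ge\frac{\log R(X)-\log c}{\log X+\log c}. \tag{6}
$$
The right-hand side is $\rho(X)+o(1)$, because $\log c=o(\log X)$ and $\rho$ is bounded. By Lemma 1, its upper and lower limits are $1/\hat w({}^tA)$ and $1/w({}^tA)$.

With the first value of $c$, assertion (i) shows that (6) holds for every $\theta$ and all large $X$. Passing to upper and lower limits gives both inequalities (3). With the second value, assertion (ii) shows that, for almost every $\theta$, (6) fails for all large $X$. Passing to the same limits gives both reverse inequalities. ∎
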